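\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}{Fact}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{Proof}[1][Proof]{\par\smallskip\noindent{\em #1.} }{\hfill$\Box$\par\smallskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\CP}{{\mathbf C}{\mathbf P}}
\newcommand{\cyl}{{\mathit{cy}\ell}}
\newcommand{\orb}{{\mathrm{orb}}}
\newcommand{\ind}{L^2\mbox{-}\mathrm{ind}\,}
\newcommand{\Sp}{{\mathsf S}}
\newcommand{\Ell}{{\mathsf L}}
\newcommand{\eps}{\varepsilon}

\title{The Yamabe invariant of cylindrical $4$-manifolds,
and harmonic spinors as test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
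\maketitle
\vspace{-14mm}

\begin{abstract}
We give a short proof of the Akutagawa--Botvinnik upper bound for the
$h$-cylindrical Yamabe invariant of a $4$-manifold with $b_2^-=0$ whose
spin$^c$ Dirac operator has positive $L^2$-index. For an $L^2$-harmonic
spinor $\psi$, we insert a cut-off of $(|\psi|^2+\eps)^{1/3}$ into the
Yamabe functional. The same cut-off shows that the curvature of the
determinant line bundle can be made almost self-dual. The argument needs no
conformal change of the metric, no auxiliary eigenvalue problem and no
asymptotic expansion on the ends. We conclude with the passage to orbifolds
and an example in which the bound is attained.
\end{abstract}

\section{Introduction}\label{int}
In this paper, we reprove the main estimate of Akutagawa and Botvinnik
\cite[Theorem~C]{AB2}. It extends to manifolds with cylindrical ends a
theorem of Gursky and LeBrun \cite{GL} on closed $4$-manifolds.

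\head{\ref{int}.1. The estimate.}
Let $(X,\bar g_0)$ be an oriented cylindrical $4$-manifold modeled by
$(Z,h)$. Fix a spin$^c$-structure with determinant line bundle $\Ell$, and
suppose that the real class of $a=c_1(\Ell)$ comes from $H^2_c(X;\R)$. Then
$\Ell$ has unitary connections $A$ with compactly supported curvature, and
each of them defines a Dirac operator $D_A:\Gamma(\Sp^+)\to\Gamma(\Sp^-)$.
Let $b_2^-(X)$ be the negative index of the intersection form on
$H^2_c(X;\R)$. We prove the following (Theorem~\ref{main}).

\medskip\noindent
{\bf Theorem A} (Akutagawa--Botvinnik){\bf .}
{\sl Suppose that $b_2^-(X)=0$, and that $D_{A_0}$ has positive $L^2$-index
for one such connection $A_0$. Then}
$$
Y^{h\mbox{-}\cyl}(X)\leq
\min\left\{4\pi\sqrt{2a^2},\ Y^{\cyl}_{[h+dt^2]}(Z\times\R)\right\}.
$$

\noindent
Here $h$ is arbitrary and $Z$ may be disconnected. We do not need the
standing assumptions of \cite[Section~3]{AB2} that $-6\Delta_h+R_h>0$ and
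that $a$ is not torsion.

\head{\ref{int}.2. The method.}
The proof in \cite{AB2}, which is the only earlier one known to us, follows
\cite{GL}. The metric is rescaled so that a modified conformal Laplacian has
a ground state $u$, and the Bochner formula is then integrated in the
incomplete metric $u^2\bar g$. The boundary terms are controlled by the
exponential decay of harmonic spinors and by a bound for $u^{-1}|du|$, which
comes from an eigenfunction expansion on the end. The connections are
supplied by the $L^2$-Hodge theorem and an approximation theorem of Dodziuk.

We use none of these steps. They are replaced by two cut-off arguments, both
given in full.
\begin{enumerate}
\item[{\bf (1)}] If $b_2^-(X)=0$, a compactly supported change of $A_0$ makes
$\|F_A^-\|_{L^2}$ as small as we wish (Lemma~\ref{dense}).
\item[{\bf (2)}] If $D_A\psi=0$ and $0\not\equiv\psi\in L^2$, the test
functions $\chi\cdot(|\psi|^2+\eps)^{1/3}$ give
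$Y^{\cyl}_{[\bar g]}(X)\leq2\sqrt2\,\|F_A^+\|_{L^2}$
(Proposition~\ref{test}).
\end{enumerate}
Besides elliptic regularity and Poincar\'e duality, we quote two facts: the
Weitzenb\"ock formula, and the invariance of the index under compactly
supported changes. Both are also used in \cite{AB2}.

\head{\ref{int}.3. Earlier work.}
The devices behind {\bf (1)} and {\bf (2)} are known in other settings. Our
contribution is to show that they suffice for Theorem~A.

Step {\bf (2)} rests on the refined Kato inequality for harmonic spinors (see
Calderbank--Gauduchon--Herzlich \cite{CGH} and Feehan \cite{Fe}). The
function $|\psi|^{\frac{n-2}{n-1}}$ is familiar from proofs of Hijazi's
inequality \cite{Hij}, whose spin$^c$ form is due to Herzlich--Moroianu
\cite{HM}. Gro{\ss}e \cite{Gr} and Nakad \cite{Na} used it, with cut-offs, on
complete manifolds of finite volume. Closest to {\bf (2)} is the work of
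Frank--Loss \cite{FL} on zero modes on $\R^n$. They combine a regularized
power of $|\psi|$ with the Sobolev and H\"older inequalities, and we adapt
their scheme (see \cite{JB,WZ} for later developments).

The density statement behind {\bf (1)} also follows from the $L^2$-Hodge
theorem of Atiyah--Patodi--Singer \cite{APS}. Our direct proof cuts off a
slowly growing primitive, an idea of Gromov and Jost--Zuo (see
\cite[Section~2]{Hit}).

\head{\ref{int}.4. The plan of the paper.}
Section~\ref{s2} contains the definitions and the easy half of Theorem~A.
The other half is proved in Section~\ref{s3}. Section~\ref{s4}, which is not
needed for Theorem~A, recovers the results of \cite{AB2} that transfer the
estimate to orbifolds, and shows that the constant is sharp.

\section{Cylindrical Yamabe constants/invariants}\label{s2}
\head{\ref{s2}.1. Definitions.}
For a Riemannian manifold $(N,g)$ of dimension $n\geq3$ with scalar curvature
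$R_g$, set
$$
E_g(f):=\int_N\left(\tfrac{4(n-1)}{n-2}|df|^2+R_gf^2\right)d\sigma_g,
\qquad
Y(N,g):=\inf_{0\not\equiv f\in C_c^\infty(N)}
\frac{E_g(f)}{\|f\|^2_{2n/(n-2)}} .
$$
Here $\|\cdot\|_p$ is the $L^p$-norm. The number
$Y(N,g)\in[-\infty,\infty)$ depends only on the conformal class of $g$. Our
conventions are $\Delta=\mathrm{div}\,\mathrm{grad}$ and
$|\omega|^2d\sigma_g=\omega\wedge*\omega$ for real forms $\omega$. We omit
$d\sigma_g$ from now on.

Let $X=W\cup_Z(Z\times[0,\infty))$, where $W$ is compact with boundary $Z$,
and let $t$ be the coordinate on $[0,\infty)$. A metric $\bar g$ on $X$ is
\emph{cylindrical, modeled by $(Z,h)$}, if $\bar g=h+dt^2$ for all large $t$
(for other product coordinates, see Remark~\ref{coord}). Following
\cite{AB1,AB2}, we write
$$
Y^{\cyl}_{[\bar g]}(X):=Y(X,\bar g),\qquad
Y^{\cyl}_{[h+dt^2]}(Z\times\R):=Y(Z\times\R,h+dt^2).
$$
The \emph{$h$-cylindrical Yamabe invariant} $Y^{h\mbox{-}\cyl}(X)$ is the
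supremum of $Y^{\cyl}_{[\bar g]}(X)$ over all such $\bar g$.

\begin{Lemma}[\cite{AB1}]\label{end}
$Y^{\cyl}_{[\bar g]}(X)\leq Y^{\cyl}_{[h+dt^2]}(Z\times\R)$.
\end{Lemma}
\begin{Proof}
After a large translation in $t$, a function in $C_c^\infty(Z\times\R)$
becomes a test function on $X$ with the same energy and the same norm.
\end{Proof}

\head{\ref{s2}.2. Cut-off functions.}
Fix a smooth $\rho:\R\to[0,1]$ with $\rho=1$ on $(-\infty,1]$ and $\rho=0$ on
$[2,\infty)$. For large $T$, let $\chi_T\in C_c^\infty(X)$ equal $1$ on $W$
and $\rho(t/T)$ on the end. Then
\begin{equation}\label{cut}
|d\chi_T|\leq C/T,\qquad \mathrm{supp}\,d\chi_T\subset Z\times[T,2T].
\end{equation}
Here and below, $C$ denotes various constants independent of $T$.

\section{Harmonic spinors and the Yamabe functional}\label{s3}
In this section $X$ is oriented of dimension $4$, and $\bar g$ is any
cylindrical metric modeled by $(Z,h)$. We write $R=R_{\bar g}$, and
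$\omega^\pm$ for the self-dual and anti-self-dual parts of a $2$-form
$\omega$.

\head{\ref{s3}.1. Anti-self-dual $2$-forms.}
The condition $b_2^-(X)=0$ says that
\begin{equation}\label{pos}
\int_X\theta\wedge\theta\geq0\qquad
\mbox{for every closed }\theta\in\Omega^2_c(X).
\end{equation}

\begin{Lemma}\label{dense}
If $b_2^-(X)=0$, then the forms $(d\alpha)^-$ with $\alpha\in\Omega^1_c(X)$
are dense in the space of anti-self-dual $L^2$-forms on $(X,\bar g)$.
\end{Lemma}
\begin{Proof}
Let $\omega$ be an anti-self-dual $L^2$-form orthogonal to all
$(d\alpha)^-$. We must show that $\omega=0$. We have $d^*\omega=0$ weakly,
and also $d\omega=0$ because $*\omega=-\omega$. Hence $\omega$ is smooth by
elliptic regularity.

Suppose that $\bar g=h+dt^2$ for $t\geq t_0$, and write
$\omega=\omega_t+dt\wedge\beta_t$ there, where $\omega_t$ and $\beta_t$ are
forms on $Z$. Then $d_Z\omega_t=0$ and $\partial_t\omega_t=d_Z\beta_t$. For
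each closed $1$-form $\tau$ on $Z$, the function
$t\mapsto\int_Z\omega_t\wedge\tau$ is therefore constant. It is also
square-integrable on $[t_0,\infty)$, so it vanishes. By Poincar\'e duality,
$\omega_{t_0}=d_Z\gamma_{t_0}$ for some $\gamma_{t_0}\in\Omega^1(Z)$. The
forms $\gamma_t:=\gamma_{t_0}+\int_{t_0}^t\beta_s\,ds$ define a $1$-form
$\gamma$ on $Z\times[t_0,\infty)$ with $d\gamma=\omega$, and the
Cauchy--Schwarz inequality gives
$$
\|\gamma_t\|_{L^2(Z)}\leq\|\gamma_{t_0}\|_{L^2(Z)}+\sqrt t\,\|\omega\|_2 .
$$
So by (\ref{cut}),
$\|d\chi_T\wedge\gamma\|_2^2\leq CT^{-2}\int_T^{2T}t\,dt$ stays bounded as
$T\to\infty$.

The form $\theta:=\chi_T\omega+d\chi_T\wedge\gamma$ is closed and has compact
support. Since $\omega\wedge\omega=-|\omega|^2d\sigma_{\bar g}$, the
inequality (\ref{pos}) reads
$$
\int_X\chi_T^2|\omega|^2\ \leq\
2\int_X\chi_T\,\omega\wedge d\chi_T\wedge\gamma .
$$
The right side is at most $C\|\omega\|_{L^2(Z\times[T,2T])}$, which tends to
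$0$ as $T\to\infty$. Hence $\omega=0$.
\end{Proof}

\head{\ref{s3}.2. The $L^2$-index and the main estimate.}
Let $\Ell$, $a$ and $\Sp^\pm$ be as in Section~\ref{int}.1. Denote by
${\mathcal A}_c(\Ell)$ the set of unitary connections $A$ on $\Ell$ whose
Chern form $\zeta_A:=\frac{\sqrt{-1}}{2\pi}F_A$ has compact support. By
Stokes' theorem, the number
\begin{equation}\label{square}
a^2:=\int_X\zeta_A\wedge\zeta_A=\|\zeta_A^+\|_2^2-\|\zeta_A^-\|_2^2
\end{equation}
is the same for all $A\in{\mathcal A}_c(\Ell)$. For large $t$, parallel
transport in the $t$-direction identifies $A$ with the pull-back of a flat
connection on $Z$. Let $B$ be the Dirac operator of $(Z,h)$ coupled to this
flat connection. As in \cite{AB2}, the $L^2$-index of $D_A=D_{A,\bar g}$ is
$$
\ind D_{A,\bar g}:=\dim\left(L^2\mbox{-Ker}\,D_A\right)
-\dim\left(L^2_{\mathrm{ext}}\mbox{-Ker}\,D_A^*\right),
$$
where the last space consists of the extended $L^2$-solutions of \cite{APS}.

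\begin{Fact}\label{index}
{\rm (\cite[(3.10), (3.14)]{APS}, cf.~\cite[Section~4.1]{Ni})}
Let $p_1(\bar g)$ be the Pontryagin form and $\eta(B)$ the eta invariant.
Then
$$
\ind D_{A,\bar g}=
\int_X\left(\tfrac18\zeta_A\wedge\zeta_A-\tfrac1{24}p_1(\bar g)\right)
-\tfrac12\left(\dim\mathrm{Ker}\,B+\eta(B)\right).
$$
\end{Fact}
A change of $A$ and $\bar g$ on a compact set preserves $B$, and alters the
integrand by the differential of a compactly supported form. Hence it
preserves the index.

The following proposition is proved in Section~\ref{s3}.3.

\begin{Proposition}\label{test}
Let $A\in{\mathcal A}_c(\Ell)$. If $D_{A,\bar g}\psi=0$ for some non-zero
$L^2$-section $\psi$ of $\Sp^+$, then
$Y^{\cyl}_{[\bar g]}(X)\leq4\sqrt2\,\pi\,\|\zeta_A^+\|_2$.
\end{Proposition}

\begin{Theorem}\label{main}
Suppose that $b_2^-(X)=0$, and that $\ind D_{A_0,\bar g_0}>0$ for some
$A_0\in{\mathcal A}_c(\Ell)$ and some cylindrical metric $\bar g_0$ modeled
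by $(Z,h)$. Then
$$
Y^{h\mbox{-}\cyl}(X)\leq
\min\left\{4\pi\sqrt{2a^2},\ Y^{\cyl}_{[h+dt^2]}(Z\times\R)\right\}.
$$
\end{Theorem}
\begin{Proof}
Fix $\bar g$ and $\delta>0$. By Lemma~\ref{dense}, there is
$\alpha\in\Omega_c^1(X)$ such that the connection
$A:=A_0-2\pi\sqrt{-1}\,\alpha$, whose Chern form is $\zeta_{A_0}+d\alpha$,
satisfies $\|\zeta_A^-\|_2^2<\delta$ with respect to $\bar g$. Then
$\|\zeta_A^+\|_2^2<a^2+\delta$ by (\ref{square}).

The pairs $(A,\bar g)$ and $(A_0,\bar g_0)$ agree outside a compact set. So
$D_{A,\bar g}$ has positive index, and hence a non-zero $L^2$-kernel.
Proposition~\ref{test} gives
$Y^{\cyl}_{[\bar g]}(X)\leq4\pi\sqrt{2(a^2+\delta)}$. Now let $\delta\to0$,
combine with Lemma~\ref{end}, and take the supremum over $\bar g$.
\end{Proof}

\head{\ref{s3}.3. The test functions.}
Let $A$ and $\psi$ be as in Proposition~\ref{test}. The spinor $\psi$ is
smooth by elliptic regularity. Let $\nabla$ be the connection on $\Sp^+$
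defined by $A$ and $\bar g$, and set
$$
w:=2\sqrt2\,|F_A^+|=4\sqrt2\,\pi\,|\zeta_A^+| .
$$

\begin{Fact}\label{weitz}
{\rm (Weitzenb\"ock formula, see \cite[Appendix~D]{LM},
\cite[Section~4]{GL})}
We have $D_A^*D_A=\nabla^*\nabla+\frac14R+\frac12F_A^+$, where $F_A^+$ acts
on $\Sp^+$ as a Hermitian endomorphism with eigenvalues
$\pm\sqrt2\,|F_A^+|$.
\end{Fact}

\begin{Lemma}\label{sub}
For $\eps>0$, the smooth positive function $u:=(|\psi|^2+\eps)^{1/3}$
satisfies
$$
u\,(-6\Delta u+Ru)\ \leq\ wu^2+\eps^{2/3}|R|\qquad\mbox{on }X.
$$
\end{Lemma}
\begin{Proof}
At a given point, choose an orthonormal frame $e_1,\dots,e_4$ with
$du(e_1)=|du|$. The Dirac equation reads
$e_1\cdot\nabla_1\psi=-\sum_{i\geq2}e_i\cdot\nabla_i\psi$. Hence
$|\nabla_1\psi|^2\leq3\sum_{i\geq2}|\nabla_i\psi|^2$, that is,
$4|\nabla_1\psi|^2\leq3|\nabla\psi|^2$. Differentiating $u^3=|\psi|^2+\eps$
along $e_1$, we get
$$
3u^2|du|\leq2|\psi|\,|\nabla_1\psi|\leq\sqrt3\,u^{3/2}|\nabla\psi|,
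\qquad\mbox{and so}\qquad 3u|du|^2\leq|\nabla\psi|^2 .
$$
On the other hand, Fact~\ref{weitz} gives
$$
\tfrac32u^2\Delta u+3u|du|^2=\tfrac12\Delta(u^3)=\tfrac12\Delta|\psi|^2
\geq|\nabla\psi|^2+\tfrac14(R-w)|\psi|^2 .
$$
Together these yield $6u^2\Delta u\geq(R-w)|\psi|^2=(R-w)(u^3-\eps)$, that
is,
$$
u\,(-6\Delta u+Ru)\leq wu^2+(R-w)\,\eps/u .
$$
It remains to note that $w\geq0$ and $0<\eps/u\leq\eps^{2/3}$.
\end{Proof}

\begin{Proof}[Proof of Proposition \ref{test}]
Integration by parts, Lemma~\ref{sub} and the Cauchy--Schwarz inequality give
\begin{align*}
E_{\bar g}(\chi_Tu)
&=\int_X\chi_T^2\,u\,(-6\Delta u+Ru)+6\int_Xu^2|d\chi_T|^2\\
&\leq\|w\|_2\,\|\chi_Tu\|_4^2+\eps^{2/3}\int_X\chi_T^2|R|
+6\int_Xu^2|d\chi_T|^2 .
\end{align*}
Since $u\geq|\psi|^{2/3}\not\equiv0$, there is $c>0$ with
$\|\chi_Tu\|_4^2\geq c$ for all $\eps$ and all large $T$. Divide by
$\|\chi_Tu\|_4^2$, and let $\eps\to0$ with $T$ fixed. We obtain
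$$
Y^{\cyl}_{[\bar g]}(X)\leq\|w\|_2+\frac6c\int_X|\psi|^{4/3}|d\chi_T|^2 .
$$
By H\"older's inequality and (\ref{cut}), the last integral is at most
$\|\psi\|_2^{4/3}\|d\chi_T\|_6^2\leq CT^{-5/3}$. Letting $T\to\infty$, we get
$Y^{\cyl}_{[\bar g]}(X)\leq\|w\|_2$.
\end{Proof}

Theorem~A is now proved.

\begin{Remark}
{\rm Without the condition $b_2^-(X)=0$, the same argument bounds
$Y^{\cyl}_{[\bar g]}(X)$ by $4\sqrt2\,\pi\|\zeta^+\|_2$ for every $\zeta$ in
the $L^2$-closure of $\zeta_{A_0}+d\Omega^1_c(X)$. The element of least norm
is closed and coclosed, so it is the $L^2$-harmonic representative of $a$.
This gives the bound $4\pi\sqrt{2(a^+)^2}$ of \cite[Section~3.3]{AB2}.}
\end{Remark}

\begin{Remark}\label{coord}
{\rm We have fixed the product coordinates on the end, so that the slice
metric is a well-defined metric on $Z$. One may also admit metrics which
equal $h+dt^2$ in other product coordinates on $Z\times[0,\infty)$, and the
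estimate still holds. Indeed, by the uniqueness of collars, such a metric is
isometric to one modeled by $(Z,f^*h)$ in our sense, for a diffeomorphism $f$
of $Z$. So it is enough to carry the index hypothesis from $h$ to $f^*h$.

If $Y^{\cyl}_{[h+dt^2]}(Z\times\R)\leq0$, Lemma~\ref{end} already gives the
estimate. Otherwise $-6\Delta_h+R_h>0$, as one sees by testing with its first
eigenfunction times $\rho(|t|/T)$. Then also $-8\Delta_h+R_h>0$, so $h$ and
$f^*h$ are conformal to metrics of positive scalar curvature. On a closed
orientable $3$-manifold, any two metrics of positive scalar curvature are
joined by a path of such metrics \cite{BK}. Along the resulting path from $h$
to $f^*h$, the operator $B$ is invertible, by the Lichnerowicz formula and
the conformal invariance of $\dim\mathrm{Ker}\,B$. The index in
Fact~\ref{index} therefore varies continuously, and so is constant.}
\end{Remark}

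\section{Examples}\label{s4}
\head{\ref{s4}.1. Orbifolds.}
Let $M$ be a compact orbifold of dimension $n\geq3$ whose singular set
$\Sigma$ is finite, with local groups $\Gamma_j<O(n)$. Its invariant
$Y^{\orb}(M)$ is the supremum of the Yamabe constants of orbifold metrics.
Using uniformizing charts $x$, we give the ends of $X=M\setminus\Sigma$ the
coordinates $x/|x|$ and $t=-\log|x|$. Let $h_\Gamma$ be the round metric on
$\bigsqcup_jS^{n-1}/\Gamma_j$.

The next statement turns Theorem~A into an estimate for $4$-orbifolds. We
follow the outline of \cite{AB2}, but an ordinary cut-off takes the place of
Kobayashi's approximation lemma.

\begin{Proposition}[{\cite[Theorems A and B]{AB2}}]\label{orb}
$$
Y^{\orb}(M)=Y^{h_\Gamma\mbox{-}\cyl}(X)\leq
\min_j\,Y(S^n)/|\Gamma_j|^{2/n}.
$$
\end{Proposition}
\begin{Proof}
Points have zero capacity, so the Yamabe constant of an orbifold metric $g$
is $Y(X,g)$. Since $|dx|^2=e^{-2t}(h_\Gamma+dt^2)$, the cylindrical metrics
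modeled on $h_\Gamma$ define the same conformal classes on $X$ as the
orbifold metrics equal to $|dx|^2$ near $\Sigma$. Hence
$Y^{h_\Gamma\mbox{-}\cyl}(X)\leq Y^{\orb}(M)$.

Conversely, let $g$ be any orbifold metric. The equivariant germ
$x\mapsto\exp_0(g(0)^{-1/2}x)$ has positive definite derivative at $0$, so
linear interpolation joins it to the identity through equivariant germs of
diffeomorphisms. Cutting off the generating vector field, we extend it to a
diffeomorphism of $M$. Thus we may assume that $g=|dx|^2+O(|x|^2)$ in each
chart. Set
$$
g_\delta:=g+\rho(|x|/\delta)\left(|dx|^2-g\right).
$$
The difference $g_\delta-g$ is $O(\delta^2)$, is bounded in $C^2$, and is
supported in a set of volume $O(\delta^n)$. If $\|f\|_{2n/(n-2)}=1$ with
respect to $g$, H\"older's inequality gives
$$
|E_{g_\delta}(f)-E_g(f)|\leq C\delta^2\left(\|df\|_2^2+1\right)
\leq C'\delta^2\left(|E_g(f)|+1\right),
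$$
and the norm of $f$ with respect to $g_\delta$ is $1+O(\delta^2)$, uniformly
in $f$. So $Y(X,g_\delta)\to Y(X,g)$ as $\delta\to0$. As $g_\delta=|dx|^2$
near $\Sigma$, this proves the equality.

The metric $(\cosh t)^{-2}(h_\Gamma+dt^2)$ on $(S^{n-1}/\Gamma_j)\times\R$
has curvature one and volume $\mathrm{Vol}(S^n)/|\Gamma_j|$. Hence the Yamabe
quotients of $\rho(|t|/T)(\cosh t)^{-(n-2)/2}$ on this cylinder tend to
$Y(S^n)/|\Gamma_j|^{2/n}$. The inequality now follows from Lemma~\ref{end}.
\end{Proof}

\head{\ref{s4}.2. The punctured projective plane}
(cf.~\cite{GL}, \cite[Section~4]{AB2}).
Let $X=\CP^2\setminus\{q\}$, let $h$ be the round metric on $S^3$, and let
$a=c_1(\CP^2)|_X$. Then $b_2^-(X)=0$ and $a^2=9$. The metric $\bar g$ is
conformal to a smooth metric on $\CP^2$, and the form $p_1$ is conformally
invariant, so $\int_Xp_1(\bar g)=3$. The operator $B$ is invertible with
symmetric spectrum. Fact~\ref{index} gives the index
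$\frac98-\frac3{24}=1$, and Theorem~A gives
$$
Y^{h\mbox{-}\cyl}(X)\leq12\sqrt2\,\pi .
$$
The proof of Proposition~\ref{orb} allows trivial groups, so the left side
equals $Y(\CP^2)$. The Fubini--Study metric has Yamabe constant
$12\sqrt2\,\pi$ (see \cite{GL}). Thus equality holds, and the constant
$4\sqrt2\,\pi$ in Theorem~A cannot be lowered.

\end{document}
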